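\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\elt}{\mathrm{elt}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{An elementary approach to BCM-thresholds of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Rodr\'iguez-Villalobos and Schwede relating BCM-thresholds to $F$-thresholds, jumping numbers, parameter ideals and multiplicities. The main tool is that, modulo any power of $p$, a fractional integral closure in $R^+$ is generated by monomials in roots of the generators of the ideal. We prove this directly, by a method of Heitmann. No perfectoid algebras, vanishing theorems or restriction theorems are needed, and so the mixed characteristic results hold without assuming that the big Cohen-Macaulay algebra is perfectoid or large.
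\end{abstract}
\maketitle

\section{Introduction}

Suppose $(R,\fram)$ is a complete Noetherian local domain, $R^+$ is an absolute integral closure of $R$, and $B$ is a balanced big Cohen-Macaulay (BCM) $R^+$-algebra. Let $\fra,J\subseteq R$ be proper nonzero ideals with $\fra\subseteq\sqrt J$. Building on the principal case \cite{Rod}, Rodr\'iguez-Villalobos and Schwede \cite{RS} introduced the \emph{BCM-threshold}
\[
 c^J_B(\fra):=\inf\{t\geq 0 \;|\; (\fra R^+)_{>t}\subseteq JB\},
\]
where $(\fra R^+)_{>t}$ is a fractional integral closure, recalled in Section~\ref{sec.Background}. It is modeled on the $F$-threshold $c^J(\fra)$ of \cite{MTW,HMTW} and on the tight closure variant $c^J_*(\fra)$ of \cite{MM}.

In this note we reprove their central result, Theorem B below, along with the three other theorems of their introduction. We keep their lettering and the notation above.

\begin{thmA}[Theorem~\ref{thm.A}]
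If $R$ has characteristic $p>0$ and is weakly $F$-regular, then $c^J_B(\fra)=c^J(\fra)$. Without weak $F$-regularity, $c^J_B(\fra)=c^J_*(\fra)$ whenever $B$ captures tight closure in the finite extensions of $R$.
\end{thmA}

\begin{thmB}[Theorems~\ref{thm.Jumping} and \ref{thm.Comparison}]
Suppose $R$ is regular and $B$ is $\fram$-adically complete. As $J$ varies, the real numbers of the form $c^J_B(\fra)$ are exactly the jumping numbers of $\tau_{B,\elt}(R,(\fra R^+)_{>t})$. In positive or mixed characteristic, they are also the jumping numbers of the BCM test ideals $\tau_B(R,\fra^t)$. If $R$ is $F$-finite of characteristic $p>0$, they are the usual $F$-jumping numbers.
\end{thmB}

\begin{thmC}[Theorem~\ref{thm.C}]
Suppose $B$ has the Brian\c{c}on-Skoda property, $J=(x_1,\dots,x_n)$ is generated by part of a system of parameters, and $I\supseteq J$. Then $c^J_B(I)=n$ exactly when $\overline I=\overline J$.
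\end{thmC}

\begin{thmD}[Theorem~\ref{thm.D}]
Let $R$ be any regular local ring of residue characteristic $p>0$, with regular system of parameters $x_1,\dots,x_d$, and let $B$ be any BCM $\widehat R^+$-algebra. For $J=(x_1^{a_1},\dots,x_d^{a_d})$ with all $a_i>0$, and for every $\fram$-primary ideal $\fra$,
\[
 e(\fra)\geq\Big(\frac{d}{c_B^{J\widehat R}(\fra\widehat R)}\Big)^d e(J).
\]
\end{thmD}

The deep parts of \cite{RS} are the mixed characteristic comparison in Theorem B, and Theorem D. There $B$ is assumed perfectoid and sufficiently large, and in Theorem D the ring is essentially of finite type over a DVR. The comparison uses Bhatt's vanishing theorem \cite{Bha}, the description of test ideals by blowups in \cite{BMP}, and domination of perfectoid BCM algebras \cite{MS}. Theorem D also needs the test ideal of \cite{BMP}, which is constructed from the $p$-adic Riemann-Hilbert correspondence, together with its behavior under localization, smooth maps, completion and restriction.

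We replace all of this with one containment. If $\fra=(f_1,\dots,f_r)$, then for every $N$,
\begin{equation}\label{eq.Key}
 (\fra R^+)_{>t}\subseteq\big(f_1^{\alpha_1}\cdots f_r^{\alpha_r}\;\big|\;\alpha_i\in\bQ_{\geq0},\ \alpha_1+\dots+\alpha_r>t\big)+p^NR^+ .
\end{equation}
Its proof, given in full in Section~\ref{sec.Generators}, comes down to choosing the coefficients of a monic polynomial and taking a root. Applying maps $B\to R$ to \eqref{eq.Key} compares the test ideals. Applying \eqref{eq.Key} to the ideals $(f,x_1,\dots,x_{i-1})$ lets us pass from $f$ to its initial monomial inside $B$, which gives Theorem D.

The containment \eqref{eq.Key} comes from a Brian\c{c}on-Skoda theorem for $R^+$, Proposition~\ref{prop.BS}. That proposition is a weak form of a theorem of Heitmann \cite[Theorem 2.13]{Hei}, and the method of building a polynomial coefficient by coefficient is his. The proof here is short because we can afford a worse exponent. For sharp versions by other methods see \cite{HH95,RS24,MMRS}. A Skoda theorem is applied to roots of generators in \cite[Section 8]{BMP}, at the level of test modules. The Brian\c{c}on-Skoda theorem is applied to thresholds in characteristic $p$ in \cite[Section 2]{RS26}, which contains the case $B=R^+$ of the inequalities in Theorem~\ref{thm.A}. Our proofs of Theorem C and of the first assertion of Theorem B do not use \eqref{eq.Key}; they are streamlined versions of those in \cite{RS}.

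\section{Background}\label{sec.Background}

Unless we say otherwise, $R,B,\fra,J$ are as at the start of the introduction.

\subsection{Fractional powers in $R^+$}

For $f\in R^+$ and $s\in\bQ_{\geq 0}$, the element $f^s\in R^+$ is defined up to a root of unity, whose choice never matters. For real $t\geq0$ we abbreviate $(\fra R^+)_{>t}$ to $\fra_{>t}$. It is the ideal of those $g\in R^+$ for which there is a rational $s>t$ such that $v(g)\geq s\,v(\fra)$ for all valuations $v$ that are nonnegative on $R^+$ \cite[Definition 3.8]{RS}. We freely use the valuative criterion for integral closure, which holds in any domain \cite[Section 6.8]{HS}. For instance, it shows that $\fra_{>t}$ depends only on $\overline{\fra}$. The definition gives
\begin{equation}\label{eq.Roots}
 f\in\fra^n\text{ and } ns>t\quad\Longrightarrow\quad f^s\in\fra_{>t},
\end{equation}
and, since $\fra_{>t}=\bigcup_{s>t}\fra_{>s}$,
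\begin{equation}\label{eq.Min}
 c^J_B(\fra)\leq t\quad\Longleftrightarrow\quad\fra_{>t}\subseteq JB.
\end{equation}

\subsection{Big Cohen-Macaulay algebras}

We need three classical facts about $B$.
\begin{enumerate}
\item[(B1)] If $R$ is regular, then $B$ is faithfully flat over $R$ \cite[6.7]{HH92}.
\item[(B2)] There is an $R$-linear map $\phi:B\to R$ with $\phi(1)\neq0$; that is, $B$ is solid \cite[Section 2]{Hoc}.
\item[(B3)] Let $x_1,\dots,x_n$ be part of a system of parameters. For $b\in\bQ_{>0}^n$ write $[b]:=(x_1^{b_1},\dots,x_n^{b_n})B$. Then $[b]\neq B$, and $([b]:_Bx^\gamma)=[b-\gamma]$ for $\gamma\in\bQ^n$ with $0\leq\gamma_i<b_i$.
\end{enumerate}
For (B3), recall that in any ring a sequence is regular if and only if a sequence of positive powers of its terms is regular \cite[Tag 07DV]{Stacks}. So any positive rational powers of the $x_i$ form a regular sequence on $B$, in any order, and we may cancel the $x_i^{\gamma_i}$ one at a time.

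\subsection{Test ideals}

Suppose $R$ is regular of dimension $d$. With $\phi$ running over $\Hom_R(B,R)$, the two test ideals in Theorem B are
\begin{align*}
 \sigma(t):=\tau_{B,\elt}(R,\fra_{>t})&=\big(\phi(g)\;\big|\;g\in\fra_{>t}\big),\\
 \tau_B(R,\fra^t)&=\big(\phi(f^{1/k})\;\big|\;k\geq1,\ f\in\fra^{\lceil tk\rceil}\big).
\end{align*}
The second is often written using the Matlis duals of the maps $f^{1/k}:H^d_\fram(R)\to H^d_\fram(B)$. This is the same definition: as $H^d_\fram(B)=B\otimes H^d_\fram(R)$, the dual map is evaluation $\Hom_R(B,R)\to R$ at $f^{1/k}$.

As in \cite{RS}, a number $t>0$ is a \emph{jumping number} of $\sigma$ if $\sigma(t-\epsilon)\neq\sigma(t)$ for all small $\epsilon>0$. It is a jumping number of $\tau_B$ if $\tau_B(R,\fra^{t-\epsilon})\neq\tau_B(R,\fra^{t+\epsilon})$ for all small $\epsilon>0$.

\section{Fractional powers via roots of generators}\label{sec.Generators}

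In this section $R$ has residue characteristic $p>0$. We allow $p=0$ in $R$.

\begin{lemma}\label{lem.Split}
Let $\frb\subseteq R^+$ be an ideal containing a power of $p$, let $y\in R^+$, and set $\frc=\frb+(y)$. Then for $n\geq2$,
\[
 \overline{\frc^{n}}\subseteq\overline{\frb^{n-2}}+y\,\overline{\frc^{n-1}}.
\]
\end{lemma}

\begin{proof}
Fix $z\in\overline{\frc^n}$ and set $K=\frc^n+(z)$. An equation of integral dependence gives $l\geq1$ such that $K^i=\frc^{n(i-l)}K^l$ for all $i\geq l$. Suppose $i\geq nl$ and put $e=n(i-l)-i$, so that $e\geq(n-2)i$. Since $\frc^{e+i}\subseteq\frb^e+y^i\frc^e$, the ideal $L_i:=\frc^eK^l$ satisfies
\begin{equation}\label{eq.Large}
 K^i\subseteq\frb^{(n-2)i}+y^iL_i,\qquad y^iL_i\subseteq K^i,\qquad L_i\subseteq\overline{\frc^{(n-1)i}}\qquad\text{for }i\geq nl.
\end{equation}
To handle the smaller $i$, choose a power $D$ of $p$ so large that
\begin{equation}\label{eq.Small}
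 \binom Di\in\frb^{(n-2)i}\qquad\text{for }0<i<nl.
\end{equation}
This is possible because $D$ divides the integer $i\binom Di$ and $\frb$ contains a power of $p$.

We now construct $F(T)=\sum_{i=0}^Da_iT^{D-i}$, with $a_0=1$ and $a_i\in K^i$, so that the coefficient
\[
 a_i':=a_i+\sum_{j<i}\binom{D-j}{i-j}a_jz^{i-j}
\]
of $T^{D-i}$ in $F(T+z)$ lies in $\frb^{(n-2)i}$. For $0<i<nl$ take $a_i=0$; then $a_i'=\binom Diz^i$ and \eqref{eq.Small} applies. For $i\geq nl$ the sum over $j<i$ lies in $K^i$ by induction, so \eqref{eq.Large} provides a suitable $a_i\in y^iL_i$.

In both cases $a_i=y^ic_i$ with $c_i\in\overline{\frc^{(n-1)i}}$. Let $w\in R^+$ be a root of $T^D+\sum_{i\geq1}c_iT^{D-i}$. Then $w\in\overline{\frc^{n-1}}$ and $F(yw)=0$. Hence $yw-z$ is a root of $F(T+z)$, and so $yw-z\in\overline{\frb^{n-2}}$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Theorem 2.13]{Hei}}]\label{prop.BS}
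If $\frc=(p^N,y_1,\dots,y_r)\subseteq R^+$, then $\overline{\frc^{n+2r}}\subseteq\frc^n$ for all $n\geq0$.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, and the case $r=0$ holds because principal ideals of the normal domain $R^+$ are integrally closed. Otherwise set $\frb=(p^N,y_1,\dots,y_{r-1})$. By Lemma~\ref{lem.Split} and induction on $n+r$,
\[
 \overline{\frc^{n+2r}}\subseteq\overline{\frb^{n+2(r-1)}}+y_r\,\overline{\frc^{(n-1)+2r}}\subseteq\frb^n+y_r\frc^{n-1}\subseteq\frc^n.\qedhere
\]
\end{proof}

After taking roots of the generators, the loss of $2r$ becomes negligible. This gives the following precise form of \eqref{eq.Key}.

\begin{theorem}\label{thm.Key}
Suppose $\fra=(f_1,\dots,f_r)$, $g\in\fra_{>t}$ and $N\geq1$. Then for all integers $k\gg0$,
\[
 g\in(f_1^{1/k},\dots,f_r^{1/k})^{\lfloor tk\rfloor+1}+p^NR^+.
\]
In particular, modulo $p^N$, $g$ is an $R^+$-linear combination of elements $f^{1/k}$ with $f\in\fra^{\lfloor tk\rfloor+1}$.
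\end{theorem}

\begin{proof}
Choose a rational $s>t$ with $v(g)\geq s\,v(\fra)$ for all $v$. Set $\frc=(p^N,f_1^{1/k},\dots,f_r^{1/k})$ and $n=\lfloor tk\rfloor+1$. For $k\gg0$ we have $sk\geq n+2r$, so $v(g)\geq(n+2r)v(\frc)$ for all $v$. Thus $g\in\overline{\frc^{n+2r}}\subseteq\frc^n$.
\end{proof}

\subsection{An application to $F$-thresholds}

Suppose $R$ has characteristic $p$, and let $q,q'$ denote powers of $p$. Recall that $c^J(\fra)=\lim_q\max\{n\;|\;\fra^n\nsubseteq J^{[q]}\}/q$, and that $c^J_*(\fra)$ is defined in the same way with the tight closure $(J^{[q]})^*$ in place of $J^{[q]}$; see \cite{DNP,MM}.

\begin{theorem}\label{thm.A}
We have $c^J_*(\fra)\leq c^J_B(\fra)\leq c^J(\fra)$, so all three agree if $R$ is weakly $F$-regular. If $(JS)^*\subseteq JB$ for every finite extension $R\subseteq S\subseteq R^+$, then $c^J_B(\fra)=c^J_*(\fra)$.
\end{theorem}

\begin{proof}
Let $t>c^J_B(\fra)$ and $f\in\fra^{\lceil tq\rceil}$. Then $f^{1/q}\in JB$ by \eqref{eq.Roots} and \eqref{eq.Min}, so $f^{q'}\in J^{[qq']}B$ for all $q'$. With $\phi$ as in (B2) we get $\phi(1)f^{q'}\in J^{[qq']}$. Hence $f\in(J^{[q]})^*$, and so $c^J_*(\fra)\leq t$.

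For the upper bounds, by Theorem~\ref{thm.Key} it suffices to check that $f^{1/q}\in JB$ for $q\gg0$ and $f\in\fra^{\lfloor tq\rfloor+1}$. If $t>c^J(\fra)$, then $f\in J^{[q]}$ and so $f^{1/q}\in JR^+$. If $t>c^J_*(\fra)$, then $f\in(J^{[q]})^*$ and so $f^{1/q}\in(JS)^*$ for $S=R[f^{1/q}]$.
\end{proof}

\section{Thresholds of parameter ideals}

Here $R$ has any characteristic. The \emph{Brian\c{c}on-Skoda property} of $B$ asks that $\overline{I^{m+l-1}S}\subseteq I^mB$ for all $l$-generated ideals $I\subseteq R$, all $m\geq1$, and all finite extensions $R\subseteq S\subseteq R^+$. The induction in the next proof is an argument of Hochster, see \cite[Section 3]{LT}.

\begin{theorem}\label{thm.C}
Suppose $B$ has the Brian\c{c}on-Skoda property, $x_1,\dots,x_n$ is part of a system of parameters, and $I\supseteq J=(x_1,\dots,x_n)$. Then $c^J_B(I)=n$ if and only if $\overline I=\overline J$.
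\end{theorem}

\begin{proof}
We have $J_{>n}\subseteq\overline{J^nR^+}=\bigcup_S\overline{J^nS}\subseteq JB$, while $(x_1\cdots x_n)^s\notin JB$ for $s<1$ by (B3). Hence $c^J_B(J)=n$, and so $c^J_B(I)=n$ if $\overline I=\overline J$.

Conversely, suppose $c^J_B(I)=n$, so that $I_{>n}\subseteq JB$, and fix $y\in I$. For $k>2n$ set $z_i=x_i^{1/k}$ and $Z=(z_1,\dots,z_n)B$. We claim that $y\in Z^{k-n}$. Suppose $y\in Z^j$ with $0\leq j<k-n$, and write $y=\sum_{|\beta|=j}b_\beta z^\beta$ with $b_\beta\in B$. Fix $\beta$ and let $\gamma=(k-1,\dots,k-1)-\beta$. Then $(yz^\gamma)^k\in I^{k+|\gamma|}$ and $k+|\gamma|>nk$, so $yz^\gamma\in I_{>n}\subseteq JB$. Every other $\beta'$ in the sum has some $\beta'_i>\beta_i$, so that $z^{\beta'+\gamma}\in JB$. Therefore $b_\beta(z_1\cdots z_n)^{k-1}\in JB$, and $b_\beta\in Z$ by (B3). Thus $y\in Z^{j+1}$, and the claim follows by induction.

Now $y^k\in Z^{k(k-n)}\subseteq J^{k-2n}B$. With $\phi$ as in (B2), we get $\phi(1)y^k\in J^{k-2n}$ for all $k>2n$. Letting $k\to\infty$ shows $v(y)\geq v(J)$ for every rank one discrete valuation $v$ that is nonnegative on $R$. Hence $y\in\overline J$.
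\end{proof}

\section{Thresholds and BCM test ideals}

In this section $R$ is regular. We first note that
\begin{equation}\label{eq.Positive}
 c^J_B(\fra)>0.
\end{equation}
Indeed, choose $f\in\fra$ and $k$ with $f\notin\fram^k$. Then $f\notin\fram^kB$ by (B1), so $f^{1/k}$ is an element of $\fra_{>0}$ outside $JB$.

The next lemma is known \cite{DET,Rod}. We include a direct proof.

\begin{lemma}\label{lem.Trace}
Suppose $B$ is $\fram$-adically complete, $b\in B$, and $I\subseteq R$ is an ideal. Then $b\in IB$ if and only if $\phi(b)\in I$ for all $\phi\in\Hom_R(B,R)$.
\end{lemma}

\begin{proof}
One direction is clear. For the other, lift a basis of $B/\fram B$ to $B$. By flatness, the lifts form a basis of $B/\fram^kB$ over $R/\fram^k$ for every $k$. Passing to the limit identifies $B$ with the module of families $(b_\lambda)$ in $R$ that tend to zero, meaning that for each $k$ all but finitely many $b_\lambda$ lie in $\fram^k$.

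The coordinates are $R$-linear maps, so all coordinates $b_\lambda$ of $b$ lie in $I=(y_1,\dots,y_m)$. By Artin-Rees there is $l$ with $I\cap\fram^{k+l}\subseteq\fram^kI$ for all $k$. We can therefore write $b_\lambda=\sum_jy_jc_{j\lambda}$ with each family $(c_{j\lambda})_\lambda$ tending to zero. Hence $b\in IB$.
\end{proof}

The first assertion of Theorem B now follows formally, as in \cite{MTW,BMS,RS}.

\begin{theorem}\label{thm.Jumping}
Suppose $B$ is $\fram$-adically complete. A real number is a jumping number of $\sigma$ if and only if it equals $c^J_B(\fra)$ for some proper ideal $J$ with $\fra\subseteq\sqrt J$. In residue characteristic $p>0$, every such $c^J_B(\fra)$ is finite.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.Trace} and \eqref{eq.Min},
\[
 \sigma(t)\subseteq J\quad\Longleftrightarrow\quad\fra_{>t}\subseteq JB\quad\Longleftrightarrow\quad c^J_B(\fra)\leq t.
\]
If $c=c^J_B(\fra)$ is finite, then $\sigma(c)\subseteq J$ and $\sigma(t)\nsubseteq J$ for $t<c$. By \eqref{eq.Positive}, $c$ is a jumping number.

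Conversely, let $t$ be a jumping number and set $J=\sigma(t)$. Then $\sigma(t')\nsubseteq J$ for all $t'<t$, so $J$ is proper and $c^J_B(\fra)=t$. Moreover $\fra^{\lfloor t\rfloor+1}\subseteq JB\cap R=J$, so $\fra\subseteq\sqrt J$.

Finally, suppose the residue characteristic is $p$, and write $\fra=(f_1,\dots,f_r)$ with all $f_i^l\in J$. Theorem~\ref{thm.Key} gives $\fra_{>rl}\subseteq(J,p^N)R^+$ for all $N$. Hence $\sigma(rl)\subseteq\bigcap_N(J,p^N)=J$.
\end{proof}

We now prove the rest of Theorem B.

\begin{theorem}\label{thm.Comparison}
Suppose $R$ has residue characteristic $p>0$, and let $t\geq 0$.
\begin{enumerate}
\item[(a)] We have $\sigma(t)=\tau_B(R,\fra^{t+\epsilon})$ for $1\gg\epsilon>0$, and $\sigma$ and $\tau_B$ have the same jumping numbers.
\item[(b)] If $R$ is $F$-finite of characteristic $p$ and $B$ is $\fram$-adically complete, then $\sigma(t)$ is the usual test ideal $\tau(R,\fra^t)$.
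\end{enumerate}
\end{theorem}

\begin{proof}
(a) Set $U=\bigcup_{s>t}\tau_B(R,\fra^s)$. Since $R$ is Noetherian, $U=\tau_B(R,\fra^{t+\epsilon})$ for $1\gg\epsilon>0$. By \eqref{eq.Roots}, $U\subseteq\sigma(t)$. Conversely, take $g\in\fra_{>t}$, $\phi\in\Hom_R(B,R)$ and $N\geq1$. By Theorem~\ref{thm.Key},
\[
 g=\sum_jc_jh_j^{1/k}+p^Nc\qquad\text{with } c_j,c\in R^+,\quad h_j\in\fra^n,\quad n/k>t.
\]
Each $\phi(c_j\cdot-)$ is an $R$-linear map $B\to R$, so $\phi(g)\in\tau_B(R,\fra^{n/k})+p^NR\subseteq U+p^NR$. As $N$ is arbitrary, $\phi(g)\in U$ by Krull's intersection theorem. Thus $\sigma(t)=U$. Applying this at $t-\epsilon$ also gives
\[
 \tau_B(R,\fra^{t-\epsilon/2})\subseteq\sigma(t-\epsilon)\subseteq\tau_B(R,\fra^{t-\epsilon}),
\]
and so the jumping numbers agree.

(b) The ideal $\tau(R,\fra^s)$ is the smallest ideal $I$ with $\fra^{\lceil sq\rceil}\subseteq I^{[q]}$ for all $q=p^e$, and $\tau(R,\fra^{t+\epsilon})=\tau(R,\fra^t)$ for $1\gg\epsilon>0$ \cite[Section 2]{BMS}. By (B1), $f\in I^{[q]}$ if and only if $f^{1/q}\in IB$. So by Lemma~\ref{lem.Trace}, $\tau(R,\fra^s)$ is given by the formula defining $\tau_B(R,\fra^s)$, with $k$ restricted to powers of $p$. The proof of (a) is unaffected by this restriction.
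\end{proof}

\section{The multiplicity bound}

Suppose $R$ is regular of residue characteristic $p>0$, with regular system of parameters $x_1,\dots,x_d$. For $0\neq f\in R$ define $\nu(f)=(u_1,\dots,u_d)\in\bN^d$ as follows. Let $u_1$ be the $x_1$-adic order of $f$, let $u_2$ be the $x_2$-adic order of the image of $f/x_1^{u_1}$ in $R/(x_1)$, and so on. This is a valuation for the lexicographic order, and $\nu(x^u)=u$.

The following lemma takes the place of the degeneration to characteristic $p$ in \cite[Section 6]{RS}. We use the notation $[b]$ of (B3).

\begin{lemma}\label{lem.Initial}
Let $0\neq f\in R$ and $u=\nu(f)$. If $s\in\bQ_{>0}$ and $b\in\bQ^d_{>0}$ satisfy $su_j<b_j$ for all $j$, then $f^s\notin[b]$.
\end{lemma}

\begin{proof}
We induct on the number of nonzero entries of $u$. If $u=0$, then $f$ is a unit and $[b]\neq B$. Otherwise let $u_i$ be the first nonzero entry. There is $g\in R$ with
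\[
 x_i^{u_i}g\equiv f\pmod{(x_1,\dots,x_{i-1})},\qquad\nu(g)=(0,\dots,0,u_{i+1},\dots,u_d).
\]
Choose a rational $\delta$ with $0<\delta\leq\min_jb_j$, so small that $s'=s+i\delta$ still satisfies $s'u_j<b_j$ for all $j$. Choose $N$ with $p^N\in[b]$.

Apply Theorem~\ref{thm.Key} to the ideal $(f,x_1,\dots,x_{i-1})$, which contains $x_i^{u_i}g$. Modulo $p^N$, it expresses $(x_i^{u_i}g)^{s'}$ as a combination of monomials $f^{\alpha_0}x_1^{\alpha_1}\cdots x_{i-1}^{\alpha_{i-1}}$ with $\sum\alpha_j>s+(i-1)\delta$. Each of these is divisible by $f^s$ or by some $x_j^\delta$ with $j<i$. So if $f^s\in[b]$, then $x_i^{s'u_i}g^{s'}\in[\delta,\dots,\delta,b_i,\dots,b_d]$, and (B3) yields
\[
 g^{s'}\in[\delta,\dots,\delta,\;b_i-s'u_i,\;b_{i+1},\dots,b_d].
\]
This contradicts the inductive hypothesis for $g$.
\end{proof}

What remains is the convexity argument used for monomial ideals in \cite{dFEM} and \cite[Theorem 5.6]{HMTW}. We apply it to the values of $\nu$, in the manner of Newton-Okounkov bodies \cite{KK}. Multiplicities do not change under completion, so the following statement implies Theorem D.

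\begin{theorem}\label{thm.D}
If $J=(x_1^{a_1},\dots,x_d^{a_d})$, $\fra$ is $\fram$-primary, and $c=c^J_B(\fra)$, then $e(\fra)\geq(d/c)^de(J)$.
\end{theorem}

\begin{proof}
We have $c>0$ by \eqref{eq.Positive}, and we may assume $c<\infty$. Set
\[
 \Gamma=\{\nu(f)/n\;|\;n\geq1,\ 0\neq f\in\fra^n\},\qquad O=\{u\in\bR^d\;|\;u_i<a_i/c\text{ for all }i\}.
\]
These sets are disjoint. Indeed, if $\nu(f)/n\in O$, then $f^s\notin JB$ for rational $s$ slightly larger than $c/n$ by Lemma~\ref{lem.Initial}, whereas $f^s\in\fra_{>c}\subseteq JB$.

If $f\in\fra^n$ and $h\in\fra^m$, then $f^mh^n\in\fra^{2mn}$. So $\Gamma$ is closed under midpoints, and its closure is a convex set disjoint from the open convex set $O$. Hence there is a nonzero linear form $L(u)=\sum\lambda_iu_i/a_i$ with $\sup_OL\leq\inf_\Gamma L$. As $L$ is bounded above on $O$, all $\lambda_i\geq0$. Normalize so that $\sum\lambda_i=1$. Then $\sup_OL=1/c$, and so
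\[
 L(\nu(f))\geq n/c\qquad\text{for all }0\neq f\in\fra^n.
\]
Since $\fra$ contains a power of each $x_i$, all $\lambda_i>0$.

Let $\Delta=\{u\in\bR^d_{\geq0}\;|\;L(u)<n/c\}$. Adjoin the monomials $x^u$ with $u\in\Delta\cap\bN^d$ to $\fra^n$ one at a time, in decreasing lexicographic order. Each step enlarges the ideal, since otherwise some element of $\fra^n$ would have value $u$. The unit cubes $u+[0,1)^d$ at these lattice points cover $\Delta$. Therefore
\[
 \ell(R/\fra^n)\geq\#(\Delta\cap\bN^d)\geq\operatorname{vol}(\Delta)=\frac{n^d}{d!\,c^d}\prod_{i=1}^d\frac{a_i}{\lambda_i}\geq\frac{n^d}{d!}\Big(\frac dc\Big)^de(J).
\]
The last step uses $e(J)=\prod a_i$ and the arithmetic-geometric mean inequality $\prod\lambda_i\leq d^{-d}$. Multiply by $d!/n^d$ and let $n\to\infty$.
\end{proof}

\end{document}
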